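\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\abs}[1]{\left|#1\right|}
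\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Volume entropy rigidity without compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a complete Riemannian $n$-manifold with $\Ric\geq-(n-1)$ and a finite volume quotient has volume growth entropy $n-1$ only if it is real hyperbolic space. This extends the theorem of Ledrappier and Wang to finite volume, as asked by Jin and Zhu. It strengthens a theorem of Barthelm\'e, Marquis and Zimmer, who assume that the curvature is bounded and that the Poincar\'e exponent is maximal. We also prove a stability theorem under a volume bound, a rigidity theorem for divergent groups of arbitrary co-volume, and rigidity theorems for Hilbert metrics with no regularity assumption on the boundary.
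\end{abstract}

\maketitle

\section{Introduction}

Let $(X,d)$ be a proper metric space with a base point $o$ and a measure $\mu$, and let $\Gamma$ be a discrete group of isometries of $X$. The \emph{Poincar\'e exponent} and the \emph{volume growth entropy} are
\[
\delta_\Gamma(X)=\limsup_{r\to\infty}\frac1r\log\#\{\gamma\in\Gamma: d(o,\gamma o)\leq r\},
\qquad
h_{vol}(X)=\limsup_{r\to\infty}\frac1r\log\mu(B_r(o)).
\]
In the geometries considered here $\delta_\Gamma\leq h_{vol}$, with equality when $\Gamma\backslash X$ is compact. If the quotient only has finite volume, the inequality can be strict, even in pinched negative curvature \cite{DPPS}. So maximality of $h_{vol}$ is a priori a weaker hypothesis than maximality of $\delta_\Gamma$.

The purpose of this paper is to show that the weaker hypothesis already characterizes real hyperbolic space $\Hb^n$, both for Riemannian metrics with a lower Ricci bound (Theorem~\ref{thm:finite}) and for Hilbert metrics (Theorem~\ref{thm:hilbert}). All manifolds are connected, without boundary, and of dimension $n\geq2$.

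\subsection{Riemannian metrics}

A complete $n$-manifold $X$ with $\Ric\geq-(n-1)$ satisfies $h_{vol}(X)\leq n-1$, by volume comparison. For compact quotients the equality case is due to Ledrappier and Wang.

\begin{theorem}\cite{LW}
If $X$ is a regular Riemannian cover of a closed $n$-manifold with $\Ric\geq-(n-1)$ and $h_{vol}(X)=n-1$, then $X$ is isometric to $\Hb^n$.
\end{theorem}

Liu \cite{Liu} found a short proof, and the theorem was extended to compact $\mathrm{RCD}$ spaces in \cite{CDNPSW}. For non-compact quotients, the closest earlier result is the following one of Barthelm\'e, Marquis and Zimmer.

\begin{theorem}\cite[Theorem A]{BMZ}\label{thm:BMZ}
Let $X$ be the universal cover of a complete $n$-manifold $\Gamma\backslash X$ of finite volume. If $\Ric\geq-(n-1)$, the sectional curvature is bounded, and $\delta_\Gamma(X)=n-1$, then $X$ is isometric to $\Hb^n$.
\end{theorem}

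They suggest that the bound on the sectional curvature might be unnecessary. More recently, Jin and Zhu \cite[Problem 6.5]{JZ} asked whether the Ledrappier--Wang theorem itself, with $h_{vol}$ in place of $\delta_\Gamma$, holds for finite volume quotients. Our main result settles both points.

\begin{thmintro}\label{thm:finite}
Let $X$ be a complete Riemannian $n$-manifold and $\Gamma\leq\Isom(X)$ a discrete subgroup. Assume that
\begin{enumerate}
\item $\Ric\geq-(n-1)$;
\item $\Gamma\backslash X$ has finite volume;
\item $h_{vol}(X)=n-1$.
\end{enumerate}
Then $X$ is isometric to $\Hb^n$.
\end{thmintro}

The action need not be free, and $X$ is not assumed to be simply connected. The bottom of the spectrum satisfies $\lambda_0(X)\leq h_{vol}(X)^2/4$, so (3) can be replaced by $\lambda_0(X)=(n-1)^2/4$. This extends a theorem of Wang \cite{Wang} to finite volume.

Hypothesis (2) cannot be relaxed to linear volume growth, even if $\delta_\Gamma=n-1$; see Remark~\ref{rem:example}. It can be dropped altogether if the Poincar\'e series diverges at $n-1$.

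\begin{thmintro}\label{thm:divergent}
Let $X$ be a complete Riemannian $n$-manifold with $\Ric\geq-(n-1)$ and $\Gamma\leq\Isom(X)$ a discrete subgroup. If
\[
\sum_{\gamma\in\Gamma}e^{-(n-1)d(o,\gamma o)}=\infty,
\]
then $X$ is isometric to $\Hb^n$.
\end{thmintro}

We deduce Theorem~\ref{thm:finite} from a quantitative statement which applies to every discrete group. Let $V(r)$ be the volume of a ball of radius $r$ in $\Hb^n$.

\begin{thmintro}\label{thm:quant}
There is $N_0=N_0(n)$ such that, for every $\eta\in(0,1)$, the following holds for some $\epsilon=\epsilon(n,\eta)>0$. Let $X$ be a complete Riemannian $n$-manifold with $\Ric\geq-(n-1)$ and $\Gamma\leq\Isom(X)$ a discrete subgroup. If
\[
\max\big\{\delta_\Gamma(X),\ h_{vol}(X)-h_{vol}(\Gamma\backslash X)\big\}>n-1-\epsilon,
\]
then some $x\in X$ satisfies
\[
\vol B_{1/\eta}(x)\geq(1-\eta)V(1/\eta)\qquad\text{and}\qquad\#\{\gamma\in\Gamma:d(x,\gamma x)\leq1\}\leq N_0.
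\]
\end{thmintro}

Thus almost maximal entropy forces the quotient to contain a large region which is both almost hyperbolic and not collapsed. Chen, Rong and Xu \cite[Theorem D]{CRX} proved that a closed manifold with $\Ric\geq-(n-1)$, bounded diameter and almost maximal entropy is close and diffeomorphic to a hyperbolic manifold; see \cite{CX} for extensions. Schroeder and Shah \cite{SS} showed that this fails if the diameter bound is replaced by a volume bound. Their examples are made by closing or doubling cusps. The next result says that a finite volume hyperbolic piece is always present.

\begin{corintro}\label{cor:stab}
Let $X_i$ be complete Riemannian $n$-manifolds with $\Ric\geq-(n-1)$ and $\Gamma_i\leq\Isom(X_i)$ discrete subgroups. Assume that $\sup_i\vol(\Gamma_i\backslash X_i)<\infty$ and $h_{vol}(X_i)\to n-1$. Then, for suitable base points, a subsequence of $\Gamma_i\backslash X_i$ converges in the pointed Gromov--Hausdorff sense to $G\backslash\Hb^n$, where $G$ is a lattice and
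\[
\vol(G\backslash\Hb^n)\leq\liminf_{i\to\infty}\vol(\Gamma_i\backslash X_i).
\]
If each $\Gamma_i$ acts freely, then so does $G$.
\end{corintro}

In particular, as the entropy of the universal cover tends to $n-1$, the volume of a manifold with $\Ric\geq-(n-1)$ is asymptotically at least the smallest volume of a complete hyperbolic $n$-manifold. This bound is sharp.

\subsection{Hilbert metrics}

Let $\Omega\subset\Pb(\Rb^{n+1})$ be a proper convex open set, with Hilbert metric $H_\Omega$, Busemann--Hausdorff volume $\mu_B$ and projective automorphism group $\Aut(\Omega)$. Tholozan \cite{Tho} proved that $h_{vol}(\Omega,H_\Omega,\mu_B)\leq n-1$. For strictly convex sets with a compact quotient, Crampon \cite{Cra} had shown that only ellipsoids attain this value. In finite co-volume the following was known.

\begin{theorem}\cite[Theorem B and Corollary C]{BMZ}
Let $\Gamma\leq\Aut(\Omega)$ be a discrete group acting freely with finite co-volume. Then $\Omega$ is an ellipsoid if $\delta_\Gamma(\Omega,H_\Omega)=n-1$. The same holds if $h_{vol}(\Omega,H_\Omega,\mu_B)=n-1$ and $\Omega$ is strictly convex or has $C^1$ boundary.
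\end{theorem}

The assumption on the boundary is used there to identify $h_{vol}$ with $\delta_\Gamma$. With Theorem~\ref{thm:finite} this identification is no longer needed.

\begin{thmintro}\label{thm:hilbert}
Let $\Omega\subset\Pb(\Rb^{n+1})$ be a proper convex open set and $\Gamma\leq\Aut(\Omega)$ a discrete subgroup.
\begin{enumerate}
\item If $\Gamma$ has finite co-volume, then $h_{vol}(\Omega,H_\Omega,\mu_B)=n-1$ if and only if $\Omega$ is an ellipsoid.
\item If $\sum_{\gamma\in\Gamma}e^{-(n-1)H_\Omega(o,\gamma o)}=\infty$, then $\Omega$ is an ellipsoid.
\end{enumerate}
\end{thmintro}

\subsection{The method}

As in \cite{LW,BMZ}, the starting point is that a Poincar\'e series $f$ with exponent close to $n-1$ is almost subharmonic. We do not pass to a Patterson--Sullivan measure, since the mass of $f$ may escape to infinity in the quotient. Instead we modify the series, in the manner of Patterson \cite{Pat}, so that it has a large but finite $L^2$ norm. We then integrate by parts as in Yau's $L^2$ Liouville theorem \cite{Yau}. This shows that $f$ varies slowly and, by the techniques of Cheeger and Colding \cite{CC96}, that $X$ is almost hyperbolic around most points for the measure $f^2\,d\vol$.

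It remains to show that these points are not all collapsed in the quotient. In \cite{CRX} collapse is excluded using the nilpotence of the identity component of a limit group and the bound on the diameter. We use the same nilpotence to prove that, from a collapsed and almost hyperbolic point, most directions lead to less collapsed points. This is in the spirit of the Margulis function of \cite{GLM}. The symmetry between the two ends of a geodesic segment then gives a contradiction.

\begin{remark}
The proof of Theorem~\ref{thm:BMZ} in the arXiv version of \cite{BMZ} shows that the total mass $f$ of the Patterson--Sullivan measures satisfies $\Delta f\geq0$, and then applies a Liouville theorem for positive superharmonic functions. On a manifold of finite volume a positive subharmonic function need not be constant; an example is $\max(y,c)$ on a cusp of a hyperbolic surface, extended by $c$. We do not use Theorem~\ref{thm:BMZ} or its proof.
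\end{remark}

\section{Entropy rigidity for Riemannian metrics}

Here we prove Theorems~\ref{thm:finite}, \ref{thm:divergent}, \ref{thm:quant} and Corollary~\ref{cor:stab}. The three ingredients are Propositions~\ref{prop:local}, \ref{prop:formula} and \ref{prop:collapse}. We put $m=n-1$. Unless stated otherwise, $X$ and $X_i$ are complete $n$-manifolds with $\Ric\geq-m$, and $\Gamma$ and $\Gamma_i$ are discrete groups of isometries of them.

\subsection{Background}

Write $d_p=d(\cdot,p)$. By Laplacian comparison,
\[
\omega_p:=m\coth(d_p)\vol-\Delta d_p
\]
is a non-negative Radon measure on $X$. The measure $\Delta d_p$ can be integrated by parts against compactly supported Lipschitz functions. Consequently $\Delta F(d_p)=F'(d_p)\Delta d_p+F''(d_p)\vol$ for every $C^2$ function $F$.

\begin{definition}
A point $x\in X$ is \emph{$\eta$-maximal} if $\vol B_{1/\eta}(x)\geq(1-\eta)V(1/\eta)$. A sequence $(X_i,x_i)$ is \emph{maximal} if $x_i$ is $\eta_i$-maximal for some $\eta_i\to0$.
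\end{definition}

By the Bishop--Gromov inequality, an $\eta$-maximal point satisfies $\vol B_r(x)\geq(1-\eta)V(r)$ for all $r\leq1/\eta$. A point which is $\eta$-maximal for every $\eta$ exists only if $X$ is isometric to $\Hb^n$. We will use the following results of Cheeger and Colding.

\begin{theorem}\label{thm:CC}\
\begin{enumerate}
\item \cite[Theorem 6.33]{CC96} For $z\in X$ and $R>0$ there is a smooth $\chi\colon X\to[0,1]$, equal to $1$ on $B_R(z)$ and supported in $B_{2R}(z)$, with $\abs{\Delta\chi}\leq C(n,R)$.
\item \cite[Theorem 2.11]{CC96} If $A_1,A_2\subset B_R(z)$ are Borel sets and $h\geq0$, then
\[
\int_{A_1\times A_2}\Big(\int_{[x,y]}h\Big)dx\,dy\leq C(n,R)(\vol A_1+\vol A_2)\int_{B_{2R}(z)}h,
\]
where $[x,y]$ is the minimizing geodesic, which is unique for almost every pair.
\item \cite{Col}, \cite[Theorems 2.1, 3.1, 5.9]{CC97}, see also \cite{DPG}. Suppose $(X_i,x_i)\to(Y,y)$ in the pointed Gromov--Hausdorff sense and $Y$ has Hausdorff dimension greater than $n-1$. Then the volume measures converge weakly to the Hausdorff measure $\Hc^n$, and $\vol B_r(z_i)\to\Hc^n(B_r(z))$ whenever $z_i\to z$. Moreover $\lim_{r\to0}\Hc^n(B_r(z))/V(r)=1$ for $\Hc^n$-almost every $z$.
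\item \cite{CC96}, see also \cite[Theorem 1.2]{CRX}. A maximal sequence converges to $\Hb^n$. Similarly, if $\Ric_{X_i}\geq-\kappa_i$ with $\kappa_i\to0$, and $\vol B_R(x_i)$ tends to the Euclidean value for every $R$, then $(X_i,x_i)\to\Rb^n$.
\end{enumerate}
\end{theorem}

Next, set
\[
S_r(x)=\{\gamma\in\Gamma:d(x,\gamma x)\leq r\},\qquad N(x)=\#S_1(x).
\]
The function $N$ is finite, Borel and $\Gamma$-invariant. Given $A\subset S_t(x)$, choose a maximal subset $T\subset A$ such that the points $\gamma x$, $\gamma\in T$, are at mutual distance greater than $r$. The balls $B_{r/2}(\gamma x)$ are disjoint and have equal volume, so the Bishop--Gromov inequality gives
\begin{equation}\label{eq:cover}
A\subset T\cdot S_r(x),\qquad\#T\leq V(t+r/2)/V(r/2).
\end{equation}

To integrate on $M=\Gamma\backslash X$, fix a Borel function $\beta\geq0$ on $X$ with $\sum_\gamma\beta\circ\gamma=1$. For a $\Gamma$-invariant measure $\lambda$ put $\int_Md\lambda=\int_X\beta\,d\lambda$; this does not depend on $\beta$. We write $\norm{\cdot}$ for the norm of $L^2(M,\vol)$. Two identities follow by inserting $\sum_\gamma\beta\circ\gamma=1$ and changing variables.
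\begin{itemize}
\item \emph{Unfolding:} if $\lambda=\sum_\gamma\gamma_*\lambda_0$, then $\int_Md\lambda=\lambda_0(X)$.
\item \emph{Mass transport:} if a measure $\Pi$ on $X\times X$ is invariant under the diagonal action, then $\int\beta(x)\,d\Pi(x,y)=\int\beta(y)\,d\Pi(x,y)$.
\end{itemize}

\subsection{A criterion for almost maximal volume}

Wang \cite{Wang} showed that two essentially different functions $b$ with $\abs{\nabla b}=1$ and $\Delta b=m$ force $X$ to be hyperbolic, whereas one such function only gives a warped product. We need an approximate statement of this kind, for a family of distance functions whose gradients cancel on average. No group is involved in this subsection.

\begin{definition}
A \emph{weighted family} on $X$ is a countable family of points $p_j$, with repetitions allowed, together with positive functions $a_j$ such that $\sum_ja_j=1$ and each $\log a_j$ is $4n$-Lipschitz. Writing $d_j=d_{p_j}$, its \emph{defect} is the measure
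\[
\Dc=\sum_ja_j\abs{\Delta d_j-m\vol}+\Big|\sum_ja_j\nabla d_j\Big|\vol.
\]
\end{definition}

\begin{proposition}\label{prop:local}
For every $\eta\in(0,1)$ there are $L,\tau>0$, depending only on $n$ and $\eta$, with the following property. If the defect of a weighted family satisfies $\Dc(B_L(x))\leq\tau\vol B_L(x)$, then $x$ is $\eta$-maximal.
\end{proposition}

\begin{proof}
Suppose not. Taking $L=i$ and $\tau=V(1)/(iV(i))$, we get pointed manifolds $(X_i,x_i)$ and weighted families with $\Dc_i(B_i(x_i))\leq\frac1i\vol B_1(x_i)$, such that no $x_i$ is $\eta$-maximal.

In the first three steps we fix $R\geq1$ and points $z=z_i$ at bounded distance from $x_i$, and we omit the index $i$. Balls are centered at $z$, we put $B=B_{8R}$ and $r=d_z$, and $C$ denotes constants depending only on $n$ and $R$. By the Bishop--Gromov inequality, $\Dc(B)/\vol B\to0$.

\medskip\noindent\emph{Step 1: an almost solution of $\Hess u=u\,g_X$.}
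Put
\[
\alpha_j=a_j(z),\qquad\varphi_j=e^{d_j-d_j(z)},\qquad\varphi=\sum_j\alpha_j\varphi_j,\qquad\sigma_j=\frac{\abs{\Delta d_j-m\vol}(B)}{\vol B}.
\]
Since $\alpha_j\leq Ca_j$ on $B$, we have $\sum_j\alpha_j\sigma_j\to0$. Also $\abs{\nabla\varphi_j}=\varphi_j\leq e^{8R}$ almost everywhere on $B$, and
\[
\Delta\varphi_j-n\varphi_j\vol=\varphi_j(\Delta d_j-m\vol).
\]
Let $u_j$ solve $\Delta u_j=nu_j$ in $B$ with $w_j:=u_j-\varphi_j\in W^{1,2}_0(B)$. It is smooth in $B$, and $0\leq u_j\leq e^{8R}$ by the weak maximum principle. Thus $w_j$ is a $W^{1,2}$ limit of functions in $C_c^\infty(B)$ bounded by $C$, and testing the two equations against these functions gives
\begin{equation}\label{eq:w}
\fint_B\big(\abs{\nabla w_j}^2+nw_j^2\big)=-\fint_B\big(\ip{\nabla\varphi_j,\nabla w_j}+n\varphi_jw_j\big)\leq C\sigma_j.
\end{equation}
Bochner's formula, together with $\Ric\geq-m$ and $\Delta u_j=nu_j$, gives
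\[
\tfrac12\Delta\big(\abs{\nabla u_j}^2-u_j^2\big)\geq\abs{\Hess u_j}^2-nu_j^2=\abs{\Hess u_j-u_jg_X}^2.
\]
Integrate this against the function of Theorem~\ref{thm:CC}(1). Using $\abs{\nabla\varphi_j}=\varphi_j$ and \eqref{eq:w}, we obtain
\[
\fint_{B_{4R}}\abs{\Hess u_j-u_jg_X}^2\leq C\fint_B\big|\abs{\nabla u_j}^2-u_j^2\big|\leq C\big(\sigma_j^{1/2}+\sigma_j\big).
\]
The series $u=\sum_j\alpha_ju_j$ converges uniformly, hence in $C^2_{loc}(B)$ by elliptic estimates, and $\Delta u=nu$. Jensen's inequality gives $\sum_j\alpha_j\sigma_j^\theta\to0$ for $0<\theta\leq1$. Therefore
\begin{equation}\label{eq:u}
\fint_B\big(\abs{u-\varphi}+\abs{\nabla u-\nabla\varphi}\big)\to0,\qquad\fint_{B_{4R}}\abs{\Hess u-u\,g_X}\to0.
\end{equation}

\medskip\noindent\emph{Step 2: $u$ is close to $\cosh r$.}
Fix $\rho\in(0,1)$. On $B_\rho$ we have $\abs{\log(\alpha_j\varphi_j/a_j)}\leq(4n+1)\rho$. So, almost everywhere on $B_\rho$,
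\[
\abs{\varphi-1}\leq C\rho,\qquad\abs{\nabla\varphi}=\Big|\sum_j\alpha_j\varphi_j\nabla d_j\Big|\leq C\rho+\Big|\sum_ja_j\nabla d_j\Big|.
\]
Since $\vol B/\vol B_\rho$ is bounded independently of $i$, it follows from \eqref{eq:u} and $\Dc(B)/\vol B\to0$ that
\begin{equation}\label{eq:center}
\limsup_{i\to\infty}\fint_{B_\rho}\big(\abs{u-1}+\abs{\nabla u}\big)\leq C\rho.
\end{equation}
Let $c\colon[0,\ell]\to B_{4R}$ be a minimizing geodesic from $x\in B_\rho$ to $y\in B_{2R}$, and let $U=u\circ c$. Then $U''-U=(\Hess u-u\,g_X)(c',c')$, and
\[
U(\ell)=U(0)\cosh\ell+U'(0)\sinh\ell+\int_0^\ell\sinh(\ell-t)\,(U''-U)(t)\,dt.
\]
As $\abs{\ell-r(y)}\leq\rho$, we get
\[
\abs{u(y)-\cosh r(y)}\leq C\Big(\rho+\abs{u(x)-1}+\abs{\nabla u(x)}+\int_{[x,y]}\abs{\Hess u-u\,g_X}\Big).
\]
Average over $x\in B_\rho$ and $y\in B_{2R}$. By Theorem~\ref{thm:CC}(2) and \eqref{eq:u}, the average of the last term tends to $0$. Using \eqref{eq:center} and then letting $\rho\to0$, we conclude that
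\begin{equation}\label{eq:cosh}
\fint_{B_{2R}}\abs{u-\cosh r}\to0.
\end{equation}

\medskip\noindent\emph{Step 3: the Bishop--Gromov ratio is almost constant.}
We have $n\cosh(r)\vol-\Delta\cosh r=\sinh(r)\,\omega_z$. Let $\chi$ be given by Theorem~\ref{thm:CC}(1) for $B_R$. Since $\int(n\chi-\Delta\chi)u=0$, \eqref{eq:cosh} gives
\begin{equation}\label{eq:omega}
\int_{B_R}\sinh r\,d\omega_z\leq\int(n\chi-\Delta\chi)(\cosh r-u)=o(\vol B).
\end{equation}
For $0<s<t\leq R$ consider the Lipschitz function
\[
\theta(r)=\frac1{\sinh^mr}\left(\frac{V(\min(r,s))}{V(s)}-\frac{V(\min(r,t))}{V(t)}\right).
\]
It vanishes for $r\geq t$, and $0\leq\theta\leq C(n,s,t)\sinh r$. Integration by parts gives
\[
\int\theta(r)\,d\omega_z=\int\frac{(\theta\sinh^m)'(r)}{\sinh^mr}\,d\vol=\vol(S^{n-1})\left(\frac{\vol B_s}{V(s)}-\frac{\vol B_t}{V(t)}\right).
\]
By \eqref{eq:omega} this is $o(\vol B)$. Since $R$ was arbitrary, we have shown that
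\begin{equation}\label{eq:cone}
\frac{\vol B_s(z_i)}{\vol B_t(z_i)}\to\frac{V(s)}{V(t)}\qquad\text{for all }s,t>0,
\end{equation}
whenever $d(x_i,z_i)$ is bounded.

\medskip\noindent\emph{Step 4: the sequence does not collapse.}
Pass to a subsequence so that $(X_i,x_i)\to(Y,y)$ and the measures $\vol/\vol B_1(x_i)$ converge weakly to a measure $\mu$. It has full support, and \eqref{eq:cone} gives $\mu(B_s(z))=c(z)V(s)$ for all $z\in Y$ and $s>0$. Taking $s=1$ shows that $c$ is bounded on $B_1(y)$. By the mass distribution principle, $Y$ has Hausdorff dimension at least $n$.

Theorem~\ref{thm:CC}(3) now applies. It shows that $\Hc^n$ is a multiple of $\mu$. So $\Hc^n(B_s(z))/V(s)$ does not depend on $s$, and it equals $1$ for almost every $z$. Such points $z$ are dense, hence $\Hc^n(B_s(y))=V(s)$ for all $s$. Thus $\vol B_{1/\eta}(x_i)\to V(1/\eta)$, which is a contradiction.
\end{proof}

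\subsection{An integral formula for Poincar\'e series}

Call a $C^2$ function $\psi\colon[0,\infty)\to\Rb$ a \emph{profile} if
\[
\psi(0)=0,\qquad\tfrac12\leq\psi'\leq2n,\qquad\abs{\psi''}\leq2n,\qquad\liminf_{r\to\infty}\psi'(r)>m.
\]
Given a profile and a point $o\in X$, define
\[
k_\gamma=e^{-\psi(d_{\gamma o})},\qquad k=e^{-\psi(d_o)},\qquad f=\sum_{\gamma\in\Gamma}k_\gamma,\qquad a_\gamma=k_\gamma/f.
\]
By volume comparison, $\int_Xe^{-\psi(d(x,y))}dy$ is bounded independently of $x$. We have
\[
k_\gamma(x)\leq e^{2n}\fint_{B_1(\gamma o)}e^{-\psi(d(x,y))}dy,
\]
and the balls $B_1(\gamma o)$ have equal volume and multiplicity at most $\#S_2(o)$. So $f$ is bounded. It is $\Gamma$-invariant, $\log f$ is $2n$-Lipschitz, and unfolding gives
\begin{equation}\label{eq:L2}
\norm{f}^2=\int_Xfk<\infty.
\end{equation}
The points $\gamma o$ and the functions $a_\gamma$ form a weighted family, whose defect $\Dc$ is $\Gamma$-invariant. Put
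\[
q(r)=\psi''(r)+\psi'(r)\big(m\coth r-\psi'(r)\big),\qquad b(r)=\abs{\psi'(r)-m}+m(\coth r-1).
\]

\begin{proposition}\label{prop:formula}
For every profile,
\begin{equation}\label{eq:energy}
\norm{\nabla f}^2+\int_Xfk\,\psi'(d_o)\,d\omega_o=\int_Xfk\,q(d_o),
\end{equation}
and
\begin{equation}\label{eq:defect}
\Dc\leq\frac{\abs{\nabla f}}f\vol+\sum_\gamma a_\gamma\,\omega_{\gamma o}+\sum_\gamma a_\gamma\,b(d_{\gamma o})\vol.
\end{equation}
\end{proposition}

\begin{proof}
The chain rule gives $\Delta k=-kq(d_o)\vol+k\psi'(d_o)\,\omega_o$. Test this against $\chi_jf$, where $\chi_j=\min(1,\max(0,j-d_o))$:
\[
\int_X\chi_j\ip{\nabla f,\nabla k}+\int_Xf\ip{\nabla\chi_j,\nabla k}+\int_X\chi_jfk\,\psi'(d_o)\,d\omega_o=\int_X\chi_jfk\,q(d_o).
\]
We have $\abs{\nabla f}\leq2nf$, $\abs{\nabla k}\leq2nk$ and $\abs{q}\leq C(n)\coth$, and $\coth d_o$ is locally integrable. So \eqref{eq:L2} allows us to let $j\to\infty$, by monotone convergence in the third integral and by dominated convergence in the others. The second integral tends to $0$. The first tends to $\int_X\ip{\nabla f,\nabla k}$, which equals $\norm{\nabla f}^2$ by unfolding. This proves \eqref{eq:energy}.

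Inequality \eqref{eq:defect} follows from $m\geq1$ and the identities
\[
\Delta d_p-m\vol=m(\coth d_p-1)\vol-\omega_p,\qquad m\sum_\gamma a_\gamma\nabla d_{\gamma o}=-\frac{\nabla f}f-\sum_\gamma a_\gamma\big(\psi'(d_{\gamma o})-m\big)\nabla d_{\gamma o}.\qedhere
\]
\end{proof}

\subsection{Collapsed regions}

The goal of this subsection is the following statement.

\begin{proposition}\label{prop:collapse}
There are $R_0\geq1$ and $N_0\geq2$, depending only on $n$, such that if $x\in X$ is $(1/N_0)$-maximal and $N(x)\geq N_0$, then
\[
\vol\{y\in B_{R_0}(x):N(y)<N(x)\}\geq\tfrac23V(R_0).
\]
\end{proposition}

We use equivariant Gromov--Hausdorff convergence \cite[Section 3]{FY}. If $(X_i,x_i)\to(Y,x)$, we write $\gamma_i\to g$ when $\gamma_iy_i\to gy$ for all convergent sequences $y_i\to y$. A sequence of isometries with $d(x_i,\gamma_ix_i)$ bounded has a convergent subsequence. Any sequence of closed groups of isometries has a subsequence converging to a closed group $G\leq\Isom(Y)$. This means that all subsequential limits of elements lie in $G$, and every element of $G$ is a limit. The quotients then converge to $G\backslash Y$.

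In the next two lemmas, $(X_i,x_i)$ is a maximal sequence and $(X_i,x_i,\Gamma_i)\to(\Hb^n,x,G)$. If $d(x_i,y_i)$ is bounded, then $\vol B_1(y_i)\to V(1)$ by Theorem~\ref{thm:CC}(3). So the Bishop--Gromov inequality and Theorem~\ref{thm:CC}(4) give
\begin{equation}\label{eq:blowup}
(r_i^{-1}X_i,y_i)\to(\Rb^n,0)\qquad\text{whenever }r_i\to0.
\end{equation}

The first lemma is a case of the no small subgroup property \cite[Theorem 0.8]{PR}, whose proof goes back to \cite[Theorem 4.5]{CC00}. We include the argument.

\begin{lemma}\label{lem:small}
The group $G$ is not discrete if, along some subsequence, there are $\gamma_i\in\Gamma_i\setminus\{1\}$ with $\gamma_i\to1$. This happens in particular if $N(x_i)\to\infty$.
\end{lemma}

\begin{proof}
Let $D(\gamma)=\sup_{y\in B_2(x_i)}d(y,\gamma y)$. Then $\gamma_i\to1$ if and only if $D(\gamma_i)\to0$. For each $\rho>0$, the ball $B_3(x_i)$ has a $\rho$-net of cardinality bounded independently of $i$. So if $N(x_i)\to\infty$, the pigeonhole principle gives distinct $\sigma_i,\sigma_i'\in S_1(x_i)$ with $D(\sigma_i^{-1}\sigma_i')\to0$. This reduces the second assertion to the first.

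Suppose that $\sup_lD(\gamma_i^l)\to0$ along a subsequence. Choose $y_i\in B_1(x_i)$ not fixed by $\gamma_i$, and set
\[
D_i(r)=\sup\{d(y,\gamma_i^ly):l\in\mathbb Z,\ y\in B_r(y_i)\}.
\]
This function is continuous on $(0,1]$ and has a positive limit at $0$, and $D_i(1)\to0$. So $D_i(r_i)=r_i/20$ for some $r_i\to0$. By \eqref{eq:blowup}, the groups $\langle\gamma_i\rangle$ subconverge after rescaling to a group $H\leq\Isom(\Rb^n)$ whose maximal displacement on the closed unit ball is exactly $1/20$. Then $H$ is non-trivial and fixes a point $c$ with $\abs{c}\leq1/20$. Some element of $H$ has a linear part with an eigenvalue $\lambda$ such that $\abs{\lambda-1}\geq1$. It moves some point at distance $19/20$ from $c$ by at least $19/20$, which is a contradiction.

Hence there is $t_0>0$ with $\sup_lD(\gamma_i^l)>t_0$ for large $i$. Since $D(\gamma_i^{l+1})\leq D(\gamma_i^l)+D(\gamma_i)$, for every $t\in(0,t_0)$ there are $l_i$ with $D(\gamma_i^{l_i})\to t$. So $G$ contains an element whose maximal displacement on $B_2(x)$ is $t$, for all small $t>0$.
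\end{proof}

The second lemma is a known form of the Margulis lemma; for fundamental groups it follows from \cite{KW}. To allow torsion we derive it from the following theorem of Breuillard, Green and Tao.

\begin{theorem}\cite[Theorem 1.6]{BGT}\label{thm:BGT}
For every $K$ there is $s\in\mathbb N$ with the following property. Let $A$ be a finite symmetric subset of a group, containing $1$, such that $A^2\subset TA$ for some symmetric set $T\subset A^3$ with $\#T\leq K$. Then there are a subgroup $\Lambda$ and a finite normal subgroup $F\subset A^4$ of $\Lambda$ such that $A$ is covered by $s$ left translates of $\Lambda$, and $\Lambda/F$ is nilpotent of step at most $s$.
\end{theorem}

\begin{lemma}\label{lem:nil}
The identity component $G^0$ is nilpotent.
\end{lemma}

\begin{proof}
Fix $y\in\Hb^n$, points $y_i\to y$, and $r\in(0,1)$. Let $A_i=S_r(y_i)$. Apply \eqref{eq:cover} to $A_i^2\subset S_{2r}(y_i)$ and replace $T$ by $T\cup T^{-1}$. This shows that Theorem~\ref{thm:BGT} applies to $A_i$, with $K$ and $s$ depending only on $n$. Let $\Lambda_i$ and $F_i\subset S_{4r}(y_i)$ be the resulting groups. The translates of $\Lambda_i$ can be taken by elements of $A_i$.

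Along a subsequence these elements converge, and $\Lambda_i$ converges to a closed subgroup $\Lambda\leq G$. The neighborhood $\{g\in G:d(y,gy)<r\}$ of the identity is then covered by $s$ translates of $\Lambda$. So $\Lambda$ is open in $G$ and contains $G^0$. An iterated commutator of $s+1$ elements of $G^0$ is therefore a limit of elements of $F_i$, and it moves $y$ by at most $4r$. As $r$ and $y$ are arbitrary, every such commutator is trivial.
\end{proof}

We also need an elementary fact about hyperbolic space, which is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:hyp}
There is $C_0=C_0(n)$ such that, for every integer $J\geq2$, the following holds for some $R=R(n,J)\geq1$. Let $x\in\Hb^n$, and let $G\leq\Isom(\Hb^n)$ be a closed subgroup with $G^0$ non-trivial and nilpotent. Then there are $g_1,\dots,g_J\in G$ with $d(x,g_jx)\leq1$, and a compact set $E\subset B_R(x)$ with $\vol E\geq\frac34V(R)$, such that every $y\in E$ satisfies:
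\begin{enumerate}
\item $d(x,gx)\leq d(y,gy)+C_0$ for all $g\in G$;
\item $d(g_jy,g_ly)>2$ for $j\neq l$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:collapse}]
Let $K=V(C_0+5)/V(1/2)$. Fix an integer $J>K$, and let $R_0=R(n,J)$. If no $N_0$ works for this $R_0$, there is a maximal sequence of counterexamples with $N(x_i)\to\infty$. We may assume that $(X_i,x_i,\Gamma_i)\to(\Hb^n,x,G)$. By Lemmas~\ref{lem:small} and \ref{lem:nil}, $G^0$ is non-trivial and nilpotent. Take $E$ and $g_j$ from Lemma~\ref{lem:hyp}, and choose $g_{j,i}\in\Gamma_i$ with $g_{j,i}\to g_j$.

Suppose $y_i\to y\in E$, possibly along a subsequence. Every limit of elements of $S_1(y_i)$ moves $y$ by at most $1$, so by (1) we have $S_1(y_i)\subset S_{C_0+2}(x_i)$ for large $i$. By (2), the $J$ sets $g_{j,i}S_1(y_i)$ are pairwise disjoint for large $i$. They lie in $S_{C_0+4}(x_i)$, so \eqref{eq:cover} gives
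\[
J\,N(y_i)\leq\#S_{C_0+4}(x_i)\leq K\,N(x_i).
\]
Thus $N(y_i)<N(x_i)$ for large $i$.

Realize the convergence inside a common metric space. Since $E$ is compact, there is $\rho>0$ such that, for large $i$, every point $y\in X_i$ within distance $\rho$ of $E$ lies in $B_{R_0}(x_i)$ and satisfies $N(y)<N(x_i)$. By Theorem~\ref{thm:CC}(3), the set of these points has volume at least $\vol E-o(1)$. This exceeds $\frac23V(R_0)$ for large $i$, which is a contradiction.
\end{proof}

\subsection{Final steps}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
Take $R_0$ and $N_0$ from Proposition~\ref{prop:collapse}. We may assume that $\eta\leq1/N_0$. Let $L$ and $\tau$ be given by Proposition~\ref{prop:local}, and suppose that the hypothesis holds for some $\epsilon\in(0,1/2]$. Below, $C$ depends only on $n$ and $\eta$.

\medskip\noindent\emph{Step 1: a series with large norm.}
We claim that $P=\sum_\gamma e^{-(m-\epsilon)d_{\gamma o}}$ is not in $L^2(M)$. Otherwise $P$ is finite at some point, so $\delta_\Gamma\leq m-\epsilon$. Moreover, for $t>h_{vol}(M)$ the function $e^{-td(\cdot,\Gamma o)}$ is in $L^2(M)$, and unfolding gives
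\[
\int_Xe^{-(m-\epsilon+t)d_o}\leq\int_MP\,e^{-td(\cdot,\Gamma o)}<\infty.
\]
So $h_{vol}(X)\leq m-\epsilon+h_{vol}(M)$. These two bounds contradict the hypothesis.

For $T>0$ choose a profile with
\[
\psi'=m-\epsilon\ \text{ on }[0,T],\qquad\psi'=m+\epsilon\ \text{ on }[T+2,\infty),\qquad0\leq\psi''\leq2\epsilon,
\]
and let $f$ be its series. By the claim and Fatou's lemma, $\norm{f}\to\infty$ as $T\to\infty$.

\medskip\noindent\emph{Step 2: the defect is small.}
For these profiles, both $q(r)$ and $b(r)$ are at most $C(\epsilon+\coth r-1)$. Choose $r_0$ with $\coth r_0-1\leq\epsilon$. Since $k\leq1$ and $\log f$ is $2n$-Lipschitz, there are constants $C_1,C_2$, which may depend on $X,\Gamma,o,\epsilon$ but not on $T$, such that
\[
\int_{B_{r_0}(o)}fk\coth d_o\leq C_1f(o),\qquad f(o)\leq C_2\norm{f}.
\]
Fix $T$ so large that $C_1C_2\leq\epsilon\norm{f}$. By \eqref{eq:L2}, we then have $\int_Xfk(\coth d_o-1)\leq2\epsilon\norm{f}^2$. So \eqref{eq:energy} gives
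\begin{equation}\label{eq:small}
\norm{\nabla f}^2+\int_Xfk\,d\omega_o+\int_Xfk\,b(d_o)\leq C\epsilon\norm{f}^2.
\end{equation}
Multiplying \eqref{eq:defect} by $f^2$ and unfolding, we obtain
\[
\int_Mf^2\,d\Dc\leq\norm{f}\norm{\nabla f}+\int_Xfk\,d\omega_o+\int_Xfk\,b(d_o)\leq C\sqrt\epsilon\norm{f}^2.
\]
Let $Z\subset M$ be the set of points whose lifts are not $\eta$-maximal. By Proposition~\ref{prop:local} and mass transport,
\begin{equation}\label{eq:Z}
\int_Zf^2\leq\frac1\tau\int_Mf(x)^2\,\frac{\Dc(B_L(x))}{\vol B_L(x)}\,dx
=\frac1\tau\int_M\int_{B_L(y)}\frac{f(x)^2\,dx}{\vol B_L(x)}\,d\Dc(y)\leq C\sqrt\epsilon\norm{f}^2.
\end{equation}
In the last step we used that $f(x)\leq Cf(y)$ and $\vol B_L(y)\leq C\vol B_L(x)$ when $d(x,y)<L$.

\medskip\noindent\emph{Step 3: not all of these points are collapsed.}
Assume that every $\eta$-maximal point satisfies $N(x)>N_0$. Let
\[
W_x=\{y\in B_{R_0}(x):N(y)<N(x)\},\qquad V_0=V(R_0).
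\]
By Proposition~\ref{prop:collapse} and \eqref{eq:Z},
\begin{equation}\label{eq:lower}
\int_M\int_{W_x}f(x)^2\,dy\,dx\geq\tfrac23(1-C\sqrt\epsilon)V_0\norm{f}^2.
\end{equation}
On the other hand, we cannot have both $y\in W_x$ and $x\in W_y$. So mass transport, the inequality $2f(x)f(y)\leq f(x)^2+f(y)^2$ and the bound $\vol B_{R_0}(x)\leq V_0$ give
\begin{equation}\label{eq:half}
\int_M\int_{W_x}f(x)f(y)\,dy\,dx\leq\frac12\int_M\int_{B_{R_0}(x)}f(x)f(y)\,dy\,dx\leq\tfrac12V_0\norm{f}^2.
\end{equation}
To compare the two integrals, use polar coordinates at $x$, in which the Jacobian is at most $\sinh^mt$ up to the cut locus. Let $c_v$ be the geodesic with initial unit vector $v$, and let $dv$ be the Liouville measure on $\Gamma\backslash SX$. This measure is invariant under the geodesic flow, so
\begin{align*}
\int_M\int_{B_{R_0}(x)}\abs{f(x)-f(y)}^2dy\,dx
&\leq\int_0^{R_0}t\sinh^mt\int_0^t\int_{\Gamma\backslash SX}\abs{\nabla f}^2(c_v(s))\,dv\,ds\,dt\\
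&\leq R_0^2V_0\norm{\nabla f}^2.
\end{align*}
By the Cauchy--Schwarz inequality and \eqref{eq:small}, the left sides of \eqref{eq:lower} and \eqref{eq:half} differ by at most $R_0V_0\norm{f}\norm{\nabla f}\leq C\sqrt\epsilon\,V_0\norm{f}^2$. Hence $\frac23\leq\frac12+C\sqrt\epsilon$. This is false once $\epsilon$ is small in terms of $n$ and $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Since $M$ has finite volume, $h_{vol}(M)=0$. So Theorem~\ref{thm:quant} gives, for each $i\geq2$, a $(1/i)$-maximal point $x_i\in X$ with $N(x_i)\leq N_0$. The projection $B_{1/2}(x_i)\to M$ is at most $N_0$-to-one, so its image has volume at least $V(1/2)/(2N_0)$. Only finitely many such images can be pairwise disjoint, so the projections of the points $x_i$ stay in a bounded set. After translating by $\Gamma$ and passing to a subsequence, $x_i$ converges to a point $x\in X$. Then $\vol B_R(x)=V(R)$ for all $R$, and $X$ is isometric to $\Hb^n$.
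\end{proof}

\begin{remark}
The same proof shows that $X$ is isometric to $\Hb^n$ whenever $\delta_\Gamma=n-1$ and the volume of unit balls in $M$ tends to $0$ at infinity, even if $M$ has infinite volume.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:divergent}]
For $s\in(m,n]$ use the profile $\psi(r)=s\log(2e^r-1)$. Its series satisfies $f(o)\geq2^{-n}\sum_\gamma e^{-sd(o,\gamma o)}$, so $f(o)\to\infty$ as $s\to m$. We have $\psi''<0$, and for $r\geq2$
\[
\psi'(r)=s\Big(1+\frac1{2e^r-1}\Big)\geq m\Big(1+\frac2{e^{2r}-1}\Big)=m\coth r.
\]
So $q\leq0$ on $[2,\infty)$, while $q\leq2nm\coth$ everywhere. Consider the invariant measure
\[
\lambda=\abs{\nabla f}^2\vol+f^2\sum_\gamma a_\gamma\,\omega_{\gamma o}.
\]
By unfolding and \eqref{eq:energy}, $\int_Md\lambda\leq C_1f(o)$ with $C_1$ independent of $s$.

Fix $R>0$. On $B=B_R(o)$ we have $f\geq e^{-2nR}f(o)$, and $\lambda(B)\leq\#S_{2R}(o)\int_Md\lambda$. Hence $\int_Bf^{-2}d\lambda\to0$ as $s\to m$. So the first two terms on the right of \eqref{eq:defect} have mass tending to $0$ on $B$.

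For the third term, note that $b\leq s-m+b_0$, where $b_0(r)=n/(2e^r-1)+m(\coth r-1)$ decreases to $0$. Given $R'>R$, the elements $\gamma\notin S_{R'}(o)$ contribute at most $s-m+b_0(R'-R)$ at each point of $B$. For each of the finitely many other elements, $a_\gamma\leq1/f\to0$ uniformly on $B$, and $b_0(d_{\gamma o})$ is integrable on $B$. Letting $s\to m$ and then $R'\to\infty$, we find that $\Dc(B_R(o))\to0$ as $s\to m$.

By Proposition~\ref{prop:local}, the point $o$ is $\eta$-maximal for every $\eta$. So $X$ is isometric to $\Hb^n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stab}]
Pass to a subsequence along which the volumes converge to their lower limit. Theorem~\ref{thm:quant} gives a maximal sequence $(X_i,x_i)$ with $N(x_i)\leq N_0$, and we may assume that $(X_i,x_i,\Gamma_i)\to(\Hb^n,x,G)$. At most $N_0$ elements of $G$ move $x$ by less than $1$, so $G$ is discrete. By Lemma~\ref{lem:small}, if $\gamma_i\in\Gamma_i$ and $\gamma_i\to1$ along a subsequence, then $\gamma_i=1$ for large $i$.

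Let $E$ be a compact subset of the interior of a Dirichlet domain of $G$. There is $\rho>0$ such that, for large $i$, the set of points of $X_i$ within distance $\rho$ of $E$ injects into $\Gamma_i\backslash X_i$. Otherwise some non-trivial elements $\gamma_i$ would subconverge to an element $g$ with $gE\cap E\neq\emptyset$, that is, to $1$. By Theorem~\ref{thm:CC}(3), $\vol E\leq\lim\vol(\Gamma_i\backslash X_i)$. Taking the supremum over $E$ proves the volume bound.

For the last assertion we follow \cite[Theorem 2.1]{CRX}. Suppose that each $\Gamma_i$ acts freely, and that $g\in G\setminus\{1\}$ fixes a point $y$. Then $g$ has finite order $p$. Choose $\gamma_i\to g$ and $y_i\to y$. For large $i$ we have $\gamma_i\neq1$ and $\gamma_i^p=1$. The function $\rho_i(z)=\max_ld(z,\gamma_i^lz)$ is continuous and positive, and $\rho_i(y_i)\to0$.

As long as some $z\in B_{2\rho_i(y_i)}(y_i)$ satisfies $\rho_i(z)<\rho_i(y_i)/2$, replace $y_i$ by $z$. The total distance moved is at most four times the initial value of $\rho_i(y_i)$, so the process stops. Now rescale by the final value $r_i=\rho_i(y_i)$. By \eqref{eq:blowup}, we obtain a finite group of isometries of $\Rb^n$ for which the orbit of $0$ lies in the closed unit ball, but no point of that ball is fixed. This is impossible, since the barycenter of the orbit is fixed.
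\end{proof}

\begin{remark}\label{rem:example}
Here is an example with $\delta_\Gamma=h_{vol}=n-1$ and linear volume growth which is not hyperbolic. Let $S$ be the infinite cyclic cover of a closed hyperbolic surface dual to a non-separating simple closed geodesic $c$. For small $t_0>0$, let $w$ be a positive even solution of $w''=\kappa w$, where $\kappa$ is smooth and even, $0\leq\kappa\leq1$, $\kappa=0$ near $0$, and $\kappa(t)=1$ for $\abs{t}\geq t_0$. For $\abs{t}\geq t_0$ we have $w=A\cosh(\abs{t}-a)$ with $0\leq a\leq t_0$. So, after scaling $w$, the metric $dt^2+w^2d\theta^2$ can replace a collar of one lift of $c$.

The new surface has curvature at least $-1$ and linear volume growth, and it is flat on an open set. It contains a $\pi_1$-injective half $S^+$ of $S$, bounded by another lift of $c$. The bottom of the spectrum of $\pi_1(S^+)\backslash\Hb^2$ is $0$, so $\pi_1(S^+)$ has exponent $1$ in $\Hb^2$ by \cite{Sul}. Its geodesic loops based in $S^+$ stay in $S^+$. Hence the fundamental group of the new surface also has exponent $1$.
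\end{remark}

\section{Entropy rigidity for Hilbert metrics}

As in \cite{Tho,BMZ}, we pass to the Blaschke metric $B_\Omega$, which is the affine metric of the hyperbolic affine sphere asymptotic to the cone over $\Omega$. It is a complete $\Aut(\Omega)$-invariant Riemannian metric with the following properties.

\begin{theorem}\label{thm:blaschke}
Let $\Omega\subset\Pb(\Rb^{n+1})$ be a proper convex open set.
\begin{enumerate}
\item \cite{Cal} The Ricci curvature of $B_\Omega$ is at least $-(n-1)$, and it is identically $-(n-1)$ only if $\Omega$ is an ellipsoid.
\item \cite{BH} The metrics $B_\Omega$ and $H_\Omega$ are bi-Lipschitz equivalent. In particular, the Riemannian volume of $B_\Omega$ and $\mu_B$ are bounded by constant multiples of each other.
\item \cite{Tho} The distances satisfy $B_\Omega<H_\Omega+1$.
\end{enumerate}
\end{theorem}

The equality case in (1) is classical. The tensor $\Ric+(n-1)B_\Omega$ is non-negative, and its trace is a positive multiple of the squared norm of the cubic form. By the Pick--Berwald theorem, the cubic form vanishes only for quadrics; see \cite{Lof}.

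\begin{proof}[Proof of Theorem~\ref{thm:hilbert}]
Let $X=(\Omega,B_\Omega)$. The group $\Gamma$ acts properly on $\Omega$, so it is a discrete subgroup of $\Isom(X)$.

Suppose that $\Gamma$ has finite co-volume and $h_{vol}(\Omega,H_\Omega,\mu_B)=n-1$. By Theorem~\ref{thm:blaschke}(2), $\Gamma\backslash X$ has finite Riemannian volume. By (3), the Hilbert ball of radius $r$ about $o$ lies in the Blaschke ball of radius $r+1$, so $h_{vol}(X)\geq n-1$. The reverse inequality follows from (1). By Theorem~\ref{thm:finite}, $X$ is isometric to $\Hb^n$, and then $\Omega$ is an ellipsoid by (1). Conversely, the Hilbert geometry of an ellipsoid is $\Hb^n$, which has entropy $n-1$.

Suppose now that the series in the second assertion diverges. By (3),
\[
\sum_\gamma e^{-(n-1)B_\Omega(o,\gamma o)}\geq e^{-(n-1)}\sum_\gamma e^{-(n-1)H_\Omega(o,\gamma o)}=\infty.
\]
So $X$ is isometric to $\Hb^n$ by Theorem~\ref{thm:divergent}, and again $\Omega$ is an ellipsoid.
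\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:hyp}}\label{app}

We show that each of the conditions (1) and (2) holds on $B_R(x)$ outside a set of volume at most $V(R)/10$. We can then take for $E$ a large compact subset of what remains.

\subsection*{An invariant set}
We claim that $G$ preserves a set $P$ which is either a point of $\partial\Hb^n$ or a non-empty proper totally geodesic subspace of $\Hb^n$. The center $Z$ of $G^0$ is a non-trivial abelian normal subgroup of $G$.
\begin{itemize}
\item If $Z$ contains a parabolic element, its fixed point is the only point of $\Hb^n\cup\partial\Hb^n$ fixed by $Z$. Let $P$ be this point.
\item If $Z$ contains a loxodromic element, then all its loxodromic elements have the same axis. Let $P$ be this axis.
\item Otherwise every element of $Z$ is elliptic. Take a non-empty $Z$-invariant totally geodesic subspace $Q$ of minimal dimension. The fixed set in $Q$ of any element of $Z$ is non-empty and $Z$-invariant, so it equals $Q$. Let $P$ be the fixed set of $Z$ in $\Hb^n$.
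\end{itemize}
In each case $P$ is $G$-invariant because $Z$ is normal.

\subsection*{Condition (1)}
If $P$ is a subspace, let $\pi$ be the nearest point projection to $P$ and put $c_y=[y,\pi(y)]$. If $P$ is an ideal point, let $c_y$ be the ray from $y$ to $P$. For $g\in G$ the displacement function of $g$ is convex. In the first case $d(\pi(y),g\pi(y))\leq d(y,gy)$, and in the second case the displacement is bounded along $c_y$. In both cases it is at most $d(y,gy)$ on all of $c_y$. Hence
\[
d(x,gx)\leq d(y,gy)+2d(x,c_y).
\]
So it suffices to bound $d(x,c_y)$ by a constant depending only on $n$, outside a subset of $B_R(x)$ of volume at most $V(R)/10$. We do this for every $R\geq1$.

Choose $\theta\in(0,\pi/2)$ so that a spherical cap of radius $2\theta$ has at most $1/10$ of the measure of $S^{n-1}$. Define $D$ by $\cosh D=1/\sin\theta$.

Suppose first that $P$ is an ideal point or that $d(x,P)\geq D$. By the formula for the angle of parallelism, the directions from $x$ to $P$ lie in a cap of radius $\theta$. If the direction of $y$ is outside the concentric cap of radius $2\theta$, then the endpoints of $c_y$ subtend an angle at least $\theta$ at $x$. This bounds $d(x,c_y)$ in terms of $\theta$.

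Suppose now that $d(x,P)<D$, and let $x'=\pi(x)$. If $P$ is a single point, then $d(x,c_y)\leq D$ for all $y$. Otherwise let $\alpha(y)$ be the angle at $x'$ between $[x',y]$ and $P$. The trigonometry of right triangles gives
\[
\tanh d(x',\pi(y))=\tanh d(x',y)\cos\alpha(y)\leq\cos\alpha(y).
\]
Since $\dim P\leq n-1$, there is $\alpha_0=\alpha_0(n)\in(0,\pi/2)$ such that the proportion of directions at $x'$ with $\alpha\leq\alpha_0$ is at most $\frac1{10}\inf_{R\geq1}V(R)/V(R+D)$. As $B_R(x)\subset B_{R+D}(x')$, the points of $B_R(x)$ with $\alpha(y)\leq\alpha_0$ have total volume at most $V(R)/10$. All the other points satisfy $d(x,c_y)\leq D+\tanh^{-1}(\cos\alpha_0)$.

\subsection*{Condition (2)}
By homogeneity we may regard $x$ as fixed. Choose a norm on the Lie algebra of $\Isom(\Hb^n)$. There is $t_0=t_0(n,J)>0$ such that $\exp(t\xi)\neq1$ and $d(x,\exp(t\xi)x)\leq1$ for all unit vectors $\xi$ and all $0<t\leq Jt_0$. The set
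\[
\mathcal K=\{\exp(jt_0\xi):\abs{\xi}=1,\ 1\leq j\leq J\}
\]
is compact, does not contain $1$, and does not depend on $G$. We claim that
\begin{equation}\label{eq:far}
\lim_{R\to\infty}\ \sup_{g\in\mathcal K}\frac{\vol\{y\in B_R(x):d(y,gy)\leq2\}}{V(R)}=0.
\end{equation}
It is enough to consider sequences $R_i\to\infty$ and $h_i\to h$ in $\mathcal K$. The normalized volume of $B_{R_i}(x)$ converges weakly, on $\Hb^n\cup\partial\Hb^n$, to the visual measure at $x$. The sets $\{y:d(y,h_iy)\leq2\}$ accumulate only on the compact set
\[
\{y\in\Hb^n:d(y,hy)\leq2\}\cup\{\zeta\in\partial\Hb^n:h\zeta=\zeta\}.
\]
This set has visual measure zero because $h\neq1$, and \eqref{eq:far} follows.

Choose $R\geq1$ so that the supremum in \eqref{eq:far} is at most $1/(10J)$. Take a unit vector $\xi$ in the Lie algebra of $G$ and put $g_j=\exp(jt_0\xi)$. Then $d(x,g_jx)\leq1$, and $d(g_jy,g_ly)=d(y,g_{\abs{j-l}}y)$ for $j\neq l$. So (2) holds outside a subset of $B_R(x)$ of volume at most $V(R)/10$. \qed

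\end{document}
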